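\documentclass[aps,amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newenvironment{pf}{\par\noindent{\em Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\title{Near optimal configurations in mean field matching with capacities:\\ a continuum of scaling exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the energy of a configuration grows with its distance from the ground state in the mean field matching problem with arbitrary vertex capacities. If $B$ is the size-biased capacity, changing a fraction $\delta$ of the edges costs an energy density of order $\delta^2\,\E\min(1,\delta B)$, with absolute constants. The cubic law observed for simple matching therefore holds if and only if $\E B<\infty$. For power law capacities of exponent $2<\tau<3$ the scaling exponent is $\tau$ itself. For the cheapest pair of configurations at mutual distance $\delta$ we also obtain the exact amplitude. The results are rigorous and follow from a sum rule for the cavity equations of two coupled systems.
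\end{abstract}

\maketitle

\section{Introduction}

A random optimization problem can be viewed as a disordered system at zero temperature, and a basic feature of its energy landscape is the price of moving away from the optimum. Let $\Delta(\delta)$ be the least excess energy density of a configuration at distance $\delta$ from the ground state. Pagnani, Parisi and Rati\'eville \cite{PPR} studied this function for the random matching problem by the $\eps$-coupling method \cite{PY}, in which the edges of the ground state are penalized. Solving the resulting cavity equations numerically, they found $\Delta\propto\delta^\alpha$ with $\alpha=3$. Aldous and Percus \cite{AP} found the same exponent for matchings and tours, and $\alpha=2$ for spanning trees. They suggested that $\alpha$ sorts optimization problems into a small number of universality classes.

On the rigorous side, Aldous \cite{A01} proved that $\Delta(\delta)>0$ for random assignment, a property called {\em asymptotic essential uniqueness}. The exponent $2$ was established for spanning trees and for a dynamic programming problem \cite{ABL1,ABL2}. More recent work concerns the stability of optima under small perturbations \cite{CR} and the number of near optimal assignments \cite{Shk}. In the literature known to us the exponent $3$ rests on numerical evidence, and no mean field matching problem has been shown to have an exponent between $2$ and $3$.

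In this paper we keep the disorder of \cite{PPR} and allow the vertices to have arbitrary capacities. If $B$ is the capacity seen from the end of a typical edge, we prove (Theorem~\ref{th1}) that
\begin{equation}\label{main}
\Delta(\delta)\asymp\delta^2\varphi(\delta),\qquad \varphi(\delta)=\E\min(1,\delta B).
\end{equation}
Simple matching is the case $B=1$. Equation (\ref{main}) gives a necessary and sufficient condition for the cubic law. It also shows that the classes do not form a finite list: every exponent in $[2,3]$ occurs within this one family. For the distance between two near optimal configurations we go further and compute the asymptotic amplitude for every law of $B$ (Theorem~\ref{th2}).

Several of our tools are borrowed. The cavity equations for matching go back to M\'ezard and Parisi \cite{MP}, and versions with capacities appear in \cite{BBCZ,Salez,ELMP}. Complete graphs with both vertex weights and capacities were considered by W\"astlund \cite{W10}. The relaxation with a penalty for unused capacity, its removal by augmenting paths, and the use of extremal boundary conditions come from \cite{A92,W12}. Our uniqueness argument and the solution of the uncoupled equations adapt the conservation law of Parisi and W\"astlund \cite{PW}. Coupling two real replicas is a classical device \cite{FPV}. What we add is that the coupled equations close on two distribution functions, and obey an exact sum rule which can be estimated uniformly in the capacities.

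Section~\ref{s2} defines the model and reduces it to cavity equations. In Sec.~\ref{s3} we derive the sum rule and prove (\ref{main}). The amplitude is computed in Sec.~\ref{s4}, and Sec.~\ref{s5} lists what remains open.

\section{The random matching problem with capacities}\label{s2}

\subsection{The model}

There are $N$ sites, with $N$ even. The edges $e$ of the complete graph on the sites have independent lengths $l_e$, uniform on $[0,N]$. The sites are partitioned deterministically into {\em blocks}. A {\em configuration} is a set $M$ of edges such that each block $V$ contains exactly $|V|$ endpoints of edges of $M$, counted with multiplicity. A block thus acts as one vertex of capacity $|V|$, and $M$ is a perfect $b$-matching of the multigraph of blocks. When all blocks are single sites this is the model of \cite{PPR}.

Our only assumption is that the size of the block containing a uniformly chosen site converges in law, as $N\to\infty$, to a finite random variable $B$. Any law on the positive integers can occur: take $\lfloor N\Pro(B=b)/b\rfloor$ blocks of size $b$ and leave the remaining sites single.

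The energy is $L(M)=\sum_{e\in M}l_e$. The ground state $M^*$ is almost surely unique, and we put $L^*=L(M^*)$. Every configuration has $N/2$ edges, and the distance is one minus the overlap:
\[
d(M,M')=1-\frac2N|M\cap M'|=\frac{|M\triangle M'|}{N}.
\]
The quantities of interest are
\begin{align*}
\Delta_N(\delta)&=\frac1N\min\{L(M)-L^*:\ d(M,M^*)\ge\delta\},\\
\Delta^{(2)}_N(\delta)&=\frac1N\min\{L(M)+L(M')-2L^*:\ d(M,M')\ge\delta\}.
\end{align*}

Throughout, $c$ and $C$ are positive absolute constants, independent of the law of $B$, and $\asymp$ means equality up to such constants. ``W.h.p.'' means with probability tending to one as $N\to\infty$, all other parameters being fixed.

The function $\varphi$ in (\ref{main}) is concave and nondecreasing, with $\varphi(0+)=0$. Let $s(\eps)$ be the solution of $s\varphi(s)=\eps$. Then $s(\eps)\ge\eps$ and
\begin{equation}\label{sreg}
\sqrt r\,s(\eps)\le s(r\eps)\le r\,s(\eps)\qquad(r\ge1).
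\end{equation}

\subsection{The $\eps$-coupling method}

Define the gains
\begin{align*}
\Omega_N(\eps)&=\max_M\Big[\eps\, d(M,M^*)-\frac{L(M)-L^*}N\Big],\\
\Omega^{(2)}_N(\eps)&=\max_{M,M'}\Big[\eps\, d(M,M')-\frac{L(M)+L(M')-2L^*}N\Big].
\end{align*}
The $\eps$-ground state of \cite{PPR} minimizes $L(M)+\eps|M\cap M^*|$, so it is the maximizer in $\Omega_N(\eps/2)$. The choice $M'=M^*$ and the triangle inequality give
\begin{equation}\label{two}
\Omega_N\le\Omega^{(2)}_N\le2\Omega_N .
\end{equation}
We may therefore work with two systems which repel each other symmetrically. Put
\[
P_N(\eps)=\min_{M,M'}\big[L(M)+L(M')-\eps|M\triangle M'|\big],
\]
so that $N\Omega_N^{(2)}(\eps)=P_N(0)-P_N(\eps)$.

This energy depends only on the total occupation numbers $x_e\in\{0,1,2\}$. We relax the problem by allowing any $x$ which uses at most $2|V|$ units of each block $V$, and by charging $\lambda/2$ per unused unit:
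\[
Q_N(\eps,\lambda)=\min_x\Big[\sum_e\big(l_ex_e-\eps\mathbf 1_{x_e=1}\big)+\frac\lambda2v(x)\Big],\qquad v(x)=2N-2\sum_ex_e .
\]
Clearly $Q_N\le P_N$. Relative to $x=0$, the $k$-th unit placed on $e$ yields a profit $\lambda_k-l_e$, where
\[
\lambda_1=\lambda+\eps,\qquad\lambda_2=\lambda-\eps .
\]
From now on we assume
\begin{equation}\label{standing}
0<\eps\le\frac1{100},\qquad\lambda\ge C_0\log(1/\eps),
\end{equation}
where $C_0$ is a sufficiently large absolute constant.

\subsection{The cavity equations for two coupled systems}

Call an edge {\em short} if $l_e\le\Lambda=\lambda+1$. The minimizer $x$ of $Q_N$ is almost surely unique and uses only short edges.

Explore the multigraph of blocks from a short edge, for a fixed number of generations. A block of size $b$ has a binomial number of new short edges, with mean tending to $b\Lambda$. Their lengths are uniform, and their far ends are uniform among the unexplored sites. The number of explored sites is tight, so the probability of meeting a block twice tends to zero. Hence the two sides of the edge converge in total variation to independent copies of the following tree. Each vertex has an independent size distributed as $B$, and the lengths of the edges to its children form a Poisson process on $[0,\Lambda]$ with intensity equal to that size.

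Explorations from two edges are asymptotically independent. By a second moment estimate, for any bounded function $f$ of a fixed-depth neighborhood,
\begin{equation}\label{lln}
\frac1N\sum_{e\ \rm short}f(e)\longrightarrow\frac12\int_0^\Lambda\E f\,dl\quad\text{in probability},
\end{equation}
where $l$ is the length of the central edge.

On a finite tree whose root has size $b$, let $X_k$ ($k=1,2$) be the loss of optimal profit when a $k$-th unit of capacity is withdrawn from the root. A child $i$, attached by an edge of length $l_i$, makes the two {\em offers}
\[
\lambda_1-l_i-X_1^{(i)}\ \ge\ \lambda_2-l_i-X_2^{(i)},
\]
and the root accepts the best positive offers for which it has room. If $O_1\ge O_2\ge\cdots$ are the positive offers, padded with zeros, then
\begin{equation}\label{rec}
X_1=O_{2b},\qquad X_2=O_{2b-1}.
\end{equation}
In particular $X_1\le X_2$, which justifies inductively the order of the two offers. If an edge joins two trees with fields $X_k$ and $X_k'$, then apart from ties
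\begin{equation}\label{rule}
x_e\ge k\iff l_e<\lambda_k-X_k-X_k'.
\end{equation}

For given laws of the fields of the children, put
\[
F_k(y)=\Pro(X_k\le y),\qquad\mu_k(y)=\E(\lambda_k-X_k-y)_+,\qquad h=\mu_1-\mu_2 .
\]
Thus $\mu_k'(y)=-F_k(\lambda_k-y)$ almost everywhere, and $h$ is nonnegative and nonincreasing. At a vertex of size $b$, the number of offers above a level $y\ge0$ is
\[
Z(y)=2A(y)+H(y).
\]
Here $A$ counts the children with both offers above $y$, and $H$ those with exactly one. They are independent Poisson variables of means $b\mu_2(y)$ and $bh(y)$. By (\ref{rec}), the field $X_k$ of this vertex is at most $y$ if and only if $Z(y)\le2b-k$.

Now average over $b=B$ and define, for $\mu_1\ge\mu_2\ge0$,
\[
U(\mu_1,\mu_2)=\E\,\frac{\min(Z,2B)}{B}.
\]
Raising $\mu_1$ adds children with one offer, and raising $\mu_2$ turns them into children with two. Consequently
\begin{equation}\label{grad}
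\partial_kU=\Pro(Z\le2B-k)>0 .
\end{equation}

\begin{lemma}\label{l1}
On the infinite tree, the fields computed from depth $R$ converge almost surely as $R\to\infty$, uniformly in the boundary condition. For $y\ge0$ their laws satisfy
\begin{equation}\label{cons}
F_k(y)=\partial_kU(\mu_1(y),\mu_2(y)),\qquad
U(\mu_1(y),\mu_2(y))=\sum_{k=1}^2\int_y^\infty F_k(t)F_k(\lambda_k-t)\,dt .
\end{equation}
Put $I_k=\E(\lambda_k-X_k-X_k')_+$, the prime denoting an independent copy. Then, in probability,
\begin{equation}\label{lim}
\frac{\#\{e:x_e=1\}}N\to D(\eps,\lambda):=\frac{I_1-I_2}2,\qquad
\frac{v(x)}N\to2-U(\mu_1(0),\mu_2(0))\le2F_1(0).
\end{equation}
\end{lemma}

\begin{pf}
The recursion (\ref{rec}) reverses the order of the fields. The largest and smallest values over all boundary conditions in $[0,\infty]$ are therefore monotone in $R$. Their limits $X_k^+\ge X_k^-$ are obtained by applying (\ref{rec}) to the fields $X^-$ and $X^+$ of the children respectively. Hence $F_k^\mp(y)=\partial_kU(\mu^\pm(y))$, and the chain rule gives
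\[
U(\mu^\pm(y))=\sum_k\int_y^\infty F_k^\mp(t)F_k^\pm(\lambda_k-t)\,dt .
\]
At $y=0$ the substitution $t\mapsto\lambda_k-t$ shows that the right side is the same for both signs. Since $\mu^+_k\le\mu^-_k$, Eq.~(\ref{grad}) forces $\mu_k^+(0)=\mu_k^-(0)$. Thus $(\lambda_k-X_k^+)_+=(\lambda_k-X_k^-)_+$ almost surely. It follows that $\mu^+=\mu^-$ on $[0,\infty)$, then that $F^+=F^-$, and finally that $X^+=X^-$. This proves the first assertion and (\ref{cons}).

In the finite system, suppose the depth-$R$ neighborhood of $e$ is a tree, and freeze the minimizer outside it. The minimizer is optimal inside, for boundary fields $X_k=0$ or $\infty$ according to whether the leaf has $k$ free units or not. So (\ref{rule}) holds with fields lying between the extremal ones. Using (\ref{lln}) and then letting $R\to\infty$, we get $\#\{e:x_e\ge k\}/N\to I_k/2$. Finally $I_1+I_2=U(\mu(0))$ by (\ref{cons}), and $2-U=\E(2B-Z)_+/B\le2F_1$.
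\end{pf}

Write $F_{k,b}(y)=\Pro(Z(y)\le2b-k)$ for the distribution function of $X_k$ at a vertex of size $b$. Set
\[
y_0=\lambda_1/2,\qquad a=1/40 .
\]
The next bounds hold uniformly in the capacities.

\begin{lemma}\label{l2}
We have $\mu_1(y_0)+\mu_2(y_0)\le2\log2$ and $\mu_2(0)\ge a\lambda/4$. For every $b$,
\[
F_{2,b}(y_0-a)\ge a,\qquad F_{1,b}(0)\le\ee^{1-\lambda/320}\le\eps^2 .
\]
\end{lemma}

\begin{pf}
The $k$-th integrand in (\ref{cons}) is symmetric about $\lambda_k/2\le y_0$. Hence $U(\mu(y_0))\le U(\mu(0))/2\le1$.

For size $b$, the variable $Z$ is a sum of $b$ independent copies $Z_i$ of its version for size one, and $\min(Z,2b)\ge\sum_i\min(Z_i,2)$. At $y_0$ this gives
\[
1\ge\E\min(Z_1,2)=2-(2+h)\ee^{-\mu_1}.
\]
So $\ee^{\mu_1}\le2+h\le2\ee^{h/2}$, which is the first bound.

Next, $\Pro(Z=2b-1)\le\Pro(H\text{ odd})\le1/2$. Therefore
\[
2\,\Pro(Z\ge2b-1)\le\frac{\E Z}b+\Pro(Z=2b-1)\le\mu_1+\mu_2+\frac12 .
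\]
The $\mu_k$ are $1$-Lipschitz, so $F_{2,b}(y_0-a)\ge3/4-\log2-a\ge a$.

It follows that $\mu_2(0)\ge a(\lambda_2-y_0)\ge a\lambda/4$. Finally,
\[
F_{1,b}(0)\le\Pro(A(0)\le b)\le\E\,\ee^{b-A(0)}\le\ee^{b(1-\mu_2(0)/2)},
\]
and the last claim follows from (\ref{standing}).
\end{pf}

\subsection{Restoring the constraints}

\begin{lemma}\label{l3}
Let $\eps_1=\ee^{-\lambda/C_0}$. Then w.h.p.
\[
\Big|\Omega_N^{(2)}(\eps)-\int_{\eps_1}^\eps D(\eps',\lambda)\,d\eps'\Big|\le C\ee^{-c\lambda}.
\]
\end{lemma}

\begin{pf}
We have $\partial_\eps Q_N=-\#\{e:x_e=1\}$ almost everywhere. By (\ref{lim}) and bounded convergence, $[Q_N(\eps_1,\lambda)-Q_N(\eps,\lambda)]/N$ tends in probability to the integral. Also $0\le P_N(0)-P_N(\eps_1)\le\eps_1N$. It remains to prove that, under (\ref{standing}), $P_N\le Q_N+C\ee^{-c\lambda}N$ w.h.p. We do this by turning the minimizer $x$ into two configurations.

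{\em Splitting.} In each block, pair up the ends of the edges with $x_e=1$, leaving at most one end unpaired. This decomposes these edges into trails. Delete one edge from each closed trail of odd length, and color the trails alternately with two colors. Give both colors to the edges with $x_e=2$. The color classes $M_0$ and $M_0'$ each have at most $|V|$ ends in every block $V$.

Only $o(N)$ edges are deleted, in probability. Indeed, there are at most $N/R$ trails longer than $R$, and by (\ref{lln}) only $o(N)$ edges lie on cycles of length at most $R$. By Lemmas~\ref{l1} and~\ref{l2}, each class leaves at most $\eta N$ units unused w.h.p., with $\eta=C\ee^{-\lambda/320}$.

{\em Completing.} Assign the ends of the edges of $M_0$ to distinct sites of their blocks, which gives a partial matching of the sites. Divide the sites into two sides of size $n=N/2$ so that all its edges cross. These choices depend only on the short edges. Given them, the other lengths are independent and uniform on $(\Lambda,N]$. W.h.p.\ no site has more than $n/12$ short edges.

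We claim that w.h.p.\ every set of $i\le n/3$ sites on one side has at least $2i$ neighbors on the other side, through edges with lengths in $(\Lambda,\Lambda+32\log(\ee n/i)]$. A failure requires at least $in/4$ specified long edges to miss this interval. Its probability is thus at most
\[
2\sum_{i\le n/3}\binom ni\binom n{2i}\Big(\frac{\ee n}i\Big)^{-4i}\le2\sum_{i\le n/3}\Big(\frac i{\ee n}\Big)^i\to0 .
\]

Suppose that $k\le\eta N\le n/3$ sites are unmatched on each side. Grow alternating paths from the unmatched sites of one side, using long edges of length at most $\Lambda+32\log(\ee n/k)$. Unless an augmenting path appears, the reached set doubles at each step until it covers more than half of each side. The same holds starting from the other side, so the two searches meet. Hence there is an augmenting path with at most $C\log(\ee n/k)$ edges.

Augment repeatedly and sum over $k$. We obtain a perfect matching of the sites, and hence a configuration once the surviving edges of $M_0$ are given back their original ends. Both the added length and the number of changed edges are at most $C\Lambda\eta\log^2(\ee/\eta)N\le C\ee^{-c\lambda}N$. Treating $M_0'$ in the same way finishes the proof.
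\end{pf}

\section{The response to a weak coupling}\label{s3}

\subsection{The gap between the two fields}

The problem is now to estimate $D$. We show first that it is governed by the single number
\[
g=h(y_0)\le2\log2 .
\]

For a vertex of size $b$ write $\pi_j(y)=\Pro(Z(y)=j)$. The Poisson structure gives
\begin{equation}\label{poi}
F_{k,b}'=b|\mu_1'|\pi_{2b-k}+b|\mu_2'|\pi_{2b-k-1},\qquad
\E[H;Z=j]=bh\,\pi_{j-1},\qquad F_{1,b}-F_{2,b}=\pi_{2b-1}.
\end{equation}
Define
\[
m(z)=\int_0^z(F_1-F_2)\,dt,\qquad\kappa(y)=\frac{h(y)}{F_1(\lambda_1-y)}\quad(0\le y\le\lambda_1).
\]
The function $\kappa$ is bounded, because $F_1(0)>0$.

If $Z$ is odd then $H\ge1$. Thus (\ref{poi}) gives $\pi_{2b-1}\le bh\pi_{2b-2}\le\kappa F_{2,b}'$, and averaging over $b$,
\begin{equation}\label{dm}
dm\le\kappa\,dF_2 .
\end{equation}
Directly from the definitions, with $z=\lambda_1-y$,
\begin{equation}\label{hm}
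h(y)=m(z)+\int_{z-2\eps}^zF_2\,dt,\qquad\text{so that}\qquad\kappa(y)\le2\eps+\frac{m(z)}{F_1(z)} .
\end{equation}
Since $I_k=\E\mu_k(X_k)$, we also have
\begin{equation}\label{D}
2D=\int F_1(\lambda_1-y)\,dm(y)+\E h(X_2).
\end{equation}

\begin{lemma}\label{l4}
We have $g\ge2a\eps$, $\ \sup h\le\sup\kappa\le3g/a^2$, and $D\asymp g$.
\end{lemma}

\begin{pf}
Equation (\ref{hm}) at $y_0$ and Lemma~\ref{l2} give $g\ge m(y_0)+2a\eps$.

Let $K=\sup\kappa$, and let $K_-$ be the supremum over $[0,y_0]$. If $y\ge y_0$ then $z\le y_0$, and $m(z)\le K_-F_1(z)$ by (\ref{dm}). Hence $K\le K_-+2\eps$.

If $y\le y_0$ then $z\ge y_0$, and
\[
m(z)\le g+K\big(F_2(z)-F_2(y_0)\big)\le g+K\big(F_1(z)-a\big).
\]
As $a\le F_1(z)\le1$, we get $K_-\le2\eps+g/a+(1-a)K$. Together these inequalities give $aK\le4\eps+g/a\le3g/a$.

In (\ref{D}) both terms are at most $K$, and the second is at least $gF_2(y_0)\ge ag$.
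\end{pf}

\subsection{A sum rule}

Let
\[
p=\frac1{2\eps}\int_{\lambda_2}^{\lambda_1}\Pro(X_1'+X_2\le z)\,dz .
\]
By Lemma~\ref{l2}, $a^2\le p\le1$. Inserting the term $\E(\lambda_2-X_1'-X_2)_+$ in $\E h(X_2)=\E\mu_1(X_2)-\E\mu_2(X_2)$, we find
\[
\E h(X_2)=2\eps p+\E\mu_2(X_1)-\E\mu_2(X_2)=2\eps p+\int|\mu_2'|\,dm .
\]
Conditioning on the size of the vertex gives the sum rule
\begin{equation}\label{sum}
2\eps p=\E\,T_B,\qquad T_b=\E[h(X_2)\mid B=b]-\int_0^\infty|\mu_2'|\,\pi_{2b-1}\,dy .
\end{equation}

The two terms of $T_b$ nearly cancel when $bg$ is small, but the cancellation can be carried out exactly. Substitute (\ref{poi}) in the first term, and use $|\mu_1'|=|\mu_2'|+|h'|$. The result is
\begin{equation}\label{split}
T_b=h(0)F_{2,b}(0)+J_b+S_b,
\end{equation}
where all terms are nonnegative:
\[
J_b=b\int_0^\infty h|h'|\pi_{2b-2}\,dy,\qquad
S_b=\int_0^\infty|\mu_2'|\,\big(\E[H-1;Z=2b-1]+\E[H;Z=2b-2]\big)\,dy .
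\]

It is convenient to rewrite $S_b$. Let $\Pi(u)$ be Poisson of mean $u$, and put
\[
q_j(u)=\Pro(\lfloor\Pi(u)/2\rfloor=j)\le\frac{u^{2j}}{(2j)!}.
\]
Let $G_i$ be the sum of the first $i$ of a sequence of independent standard exponentials, with $G_0=0$. Define $y^{(i)}$ by $b\mu_2(y^{(i)})=G_i$, with the conventions $y^{(0)}=\infty$ and $y^{(i)}=0$ if $G_i\ge b\mu_2(0)$. For $i\ge1$, the density of $y^{(i)}$ on $(0,\infty)$ is $b|\mu_2'|\Pro(A=i-1)$. Now $Z\in\{2b-2,2b-1\}$ exactly when $A+\lfloor H/2\rfloor=b-1$. Therefore
\begin{equation}\label{S}
S_b=\frac1b\sum_{j=1}^{b-1}2j\,\E\big[q_j\big(bh(y^{(b-j)})\big);\ y^{(b-j)}>0\big].
\end{equation}

\begin{lemma}\label{l5}
Uniformly in $b$, $\ T_b\asymp g\min(1,bg)$. Consequently $D(\eps,\lambda)\asymp s(\eps)$.
\end{lemma}

\begin{pf}
{\em Upper bound.} Put $\bar g=h(0)\le Cg$. By (\ref{sum}), $T_b\le\bar g$. If $b\bar g\le1$, then $J_b\le b\bar g^2/2$, and (\ref{S}) gives $S_b\le\bar g\sinh(b\bar g)\le2b\bar g^2$. The first term of (\ref{split}) is at most $\bar g\eps^2\le Cg^3\le Cg^2$.

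{\em Lower bound for $bg\ge2/a$.} By (\ref{poi}) and $|\mu_2'|\le|\mu_1'|$, the integral in (\ref{sum}) is at most $b^{-1}\int F_{1,b}'\le1/b$. Hence $T_b\ge ag-1/b\ge ag/2$.

{\em Lower bound for $b=1$.} For $y\ge y_0$ we have $\pi_0=\ee^{-\mu_1}\ge1/4$. Since $h$ decreases from $g$ to $0$ on this range, $J_1\ge g^2/8$.

{\em Lower bound for $b\ge2$ and $bg<2/a$.} Keep the term $j=1$ of (\ref{S}). On $[0,y_0]$ we have $bg\le bh\le C$, so $q_1(bh)\ge c(bg)^2$. By Lemma~\ref{l2} and Markov's inequality,
\[
\Pro(0<y^{(b-1)}\le y_0)\ge\Pro(G_{b-1}\ge b\log2)-1/\mu_2(0).
\]
The first probability on the right is positive for each $b\ge2$ and tends to one as $b\to\infty$. For large $C_0$ the right side is therefore at least $c$, and $S_b\ge cbg^2$.

The sum rule now reads $\eps\asymp g\varphi(g)$. So $g\asymp s(\eps)$ by (\ref{sreg}), and Lemma~\ref{l4} applies.
\end{pf}

\subsection{The results}

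\begin{theorem}\label{th1}
There are absolute constants $\delta_0,\eps_0,c,C>0$ such that, for every law of $B$ and every fixed $0<\delta\le\delta_0$, w.h.p.
\[
c\,\delta^2\varphi(\delta)\le\Delta_N(\delta)\le C\,\delta^2\varphi(\delta).
\]
Moreover, for fixed $0<\eps\le\eps_0$, the $\eps$-ground state $M_\eps$ satisfies w.h.p.
\[
d(M_\eps,M^*)\asymp s(\eps),\qquad\frac{L(M_\eps)-L^*}N\asymp\eps\,s(\eps).
\]
\end{theorem}

\begin{pf}
Apply Lemmas~\ref{l3} and~\ref{l5} with $\lambda$ large, and use (\ref{sreg}) and (\ref{two}). There are absolute constants $c_1,C_1$ such that, for each $\eps\le1/100$, w.h.p.
\[
c_1\eps s(\eps)\le\Omega_N(\eps)\le C_1\eps s(\eps).
\]

For every $\eps$ we have $\Delta_N(\delta)\ge\eps\delta-\Omega_N(\eps)$. Choosing $s(\eps)=\delta/(2C_1)$ gives $\Delta_N(\delta)\ge\eps\delta/2\ge c\delta^2\varphi(\delta)$.

Now let $\eps\le1/200$, and let $M$ attain $\Omega_N(\eps)$, at distance $d$ from $M^*$. Then
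\[
\Omega_N(\eps)\le\eps d\le\Omega_N(2\eps),
\]
so $c_1s(\eps)\le d\le4C_1s(\eps)$. The excess energy density of $M$ is at most $\eps d$. Choosing $s(\eps)=\delta/c_1$ proves the upper bound on $\Delta_N(\delta)$.

For small $\eps$, the excess energy density of $M$ is also at least $\Delta_N(c_1s(\eps))\ge c\eps s(\eps)$. Replacing $\eps$ by $\eps/2$ gives the statement on $M_\eps$.
\end{pf}

Since $\varphi(\delta)=\delta\int_0^{1/\delta}\Pro(B>t)\,dt$, the consequences can be read off. In the following, the constants may depend on the law of $B$, except in (iii).

(i) {\em The cubic law holds if and only if $\E B<\infty$}, because $\varphi(\delta)/\delta$ increases to $\E B$ as $\delta\to0$. In this case $d\asymp\sqrt\eps$. For $B=1$ these are the two fits reported in \cite{PPR}.

(ii) Suppose the fraction of blocks of size $b$ decays as $b^{-\tau}$ with $\tau>2$, so that $\Pro(B>t)\asymp t^{2-\tau}$. Then
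\[
\Delta_N(\delta)\asymp
\begin{cases}
\delta^\tau,&2<\tau<3,\\
\delta^3\log(1/\delta),&\tau=3,\\
\delta^3,&\tau>3 .
\end{cases}
\]
In the first case $d\asymp\eps^{1/(\tau-1)}$. A slowly varying tail of $B$ gives the exponent $2$.

(iii) For blocks of equal size $k$, we have $\Delta_N(\delta)\asymp\delta^2\min(1,k\delta)$ uniformly in $k$. The exponent crosses over from $3$ to $2$ at $\delta\asymp1/k$.

(iv) {\em Up to constants, the possible profiles are exactly the functions $\delta^2\varphi_0(\delta)$}, with $\varphi_0$ concave and nondecreasing on $(0,1]$, $\varphi_0(0+)=0$ and $\varphi_0(1)=1$. Indeed, such a function can be written as
\[
\varphi_0(\delta)=\int\min(1,\delta/u)\,\nu(du).
\]
Here $\nu$ is the probability measure equal to $-u\,d\varphi_0'(u)$ on $(0,1)$, with an atom $\varphi_0'(1-)$ at $1$. Taking $B=\lceil1/u\rceil$ with $u$ drawn from $\nu$ gives $\varphi_0\le\varphi\le2\varphi_0$.

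\section{The amplitude for two coupled systems}\label{s4}

\subsection{The limit of vanishing coupling}

The sum rule can also be evaluated asymptotically. In this section constants may depend on the law of $B$. Define
\[
W(u)=\E\,\frac{\min(\Pi(Bu),B)}B,\qquad W'(u)=\Pro(\Pi(Bu)\le B-1).
\]
On $[0,\infty)$, the function $W$ increases strictly from $0$ to $1$, and $W'$ decreases strictly from $1$ to $0$. Hence
\[
w(u)=W'\big(W^{-1}(1-W(u))\big),\qquad w(0)=0,
\]
is continuous and increasing. With the $G_i$ independent of $B$, put
\[
p_*=\E\,w(G_B/B),\qquad c_b=\frac b2\,\E\big[w(G_b/b)^2+w(G_{b-1}/b)^2\big],
\]
\[
\psi(u)=\sum_j2jq_j(u)=u-\frac{1-\ee^{-2u}}2 .
\]
Finally let
\begin{equation}\label{xi}
\xi(\delta)=
\begin{cases}
\dfrac{\E c_B}{2p_*^3}\,\delta^2,&\E B<\infty,\\[3mm]
\dfrac1{2p_*}\,\E\,\dfrac{\psi\big(Bw(1)\delta/p_*\big)}B,&\E B=\infty .
\end{cases}
\end{equation}
Since $\psi'$ is concave and increasing with $\psi'(0)=0$,
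\begin{equation}\label{xireg}
r\,\xi(\delta)\le\xi(r\delta)\le r^2\xi(\delta)\qquad(r\ge1).
\end{equation}

\begin{lemma}\label{l6}
As $\eps\to0$, uniformly in $\lambda$ satisfying (\ref{standing}), $\ D(\eps,\lambda)\sim\xi^{-1}(\eps)$.
\end{lemma}

\begin{pf}
It suffices to prove this along a subsequence of any given sequence $(\eps,\lambda)$ with $\eps\to0$. By Lemma~\ref{l5}, $g\to0$ and $\eps/g\asymp\varphi(g)\to0$.

{\em The law of the fields.} The functions $\mu_k(y_0+t)$ are $1$-Lipschitz, bounded at $t=0$, and differ by $O(g)$. Along a subsequence they converge locally uniformly to a common limit $\mu(t)$. Since $\partial_kU(u,u)=W'(u)$, Eq.~(\ref{cons}) gives
\[
F_k(y_0+t)\to F(t):=W'(\mu(t)),\qquad\mu'(t)=-F(-t).
\]
Thus $W(\mu(t))+W(\mu(-t))$ has zero derivative, as in \cite{PW}.

To find its value, note that $U(u,u)=2W(u)$. By symmetry in (\ref{cons}), $U$ at level $y_0$ is half of $U$ at level $0$, up to $O(\eps)$. The latter tends to $2$ by Lemmas~\ref{l1} and~\ref{l2}. So the constant is $1$, and
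\[
F(-t)=w(\mu(t)),\qquad\mu'=-w(\mu).
\]
Hence $\mu$ decreases strictly from $\infty$ to $0$. It follows that $F$ is the continuous, strictly increasing distribution function of $X=\mu^{-1}(G_B/B)$. In particular $p\to\Pro(X+X'\le0)=p_*$.

{\em The gap.} Put $\gamma=g/F(0)$. By (\ref{dm}) and Lemma~\ref{l4}, the increments of $m/\gamma$ are bounded by a constant times those of $F_2$. Along a further subsequence, $m(y_0+t)/\gamma$ therefore converges uniformly to a continuous function $m_*(t)$. By (\ref{hm}), $h(y_0+t)/\gamma\to m_*(-t)$ uniformly. Hence $\kappa(y_0+t)/\gamma$ converges locally uniformly to
\[
\kappa_*(t)=m_*(-t)/F(-t),
\]
which is bounded and continuous, with $\kappa_*(0)=1$.

Passing to the limit in (\ref{dm}) gives
\[
\kappa_*(t)F(-t)\le\E[\kappa_*(X');\,X'\le-t].
\]
Multiply by $\kappa_*(t)$, integrate against $dF(t)$, and use the symmetry of $X$ and $X'$. We obtain
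\[
\E\big[(\kappa_*(X)-\kappa_*(X'))^2;\ X+X'\le0\big]\le0 .
\]
Since $F$ has full support, $\kappa_*\equiv1$ and $m_*=F$. Together with (\ref{D}) this yields
\begin{equation}\label{hlim}
h(y)=\gamma\,\big[w(\mu_2(y))+o(1)\big]\quad\text{uniformly in }y\ge0,\qquad D\sim\gamma p_* .
\end{equation}
It remains to evaluate $T_b$. The first term of (\ref{split}) is $O(\gamma^3)$ uniformly in $b$, and is negligible below.

{\em Fixed $b$.} By (\ref{S}) and (\ref{hlim}), $S_b/\gamma^2\to b\,\E w(G_{b-1}/b)^2$. Also
\[
\pi_{2b-2}(y)=\Pro(A(y)=b-1)+O(b\gamma)=\Pro(y^{(b)}<y\le y^{(b-1)})+O(b\gamma).
\]
Therefore
\[
J_b=\frac b2\,\E\big[h(y^{(b)})^2-h(y^{(b-1)})^2\big]+O(b^2\gamma^3).
\]
By (\ref{hlim}) again, $T_b/\gamma^2\to c_b$. If $\E B<\infty$, Lemma~\ref{l5} allows dominated convergence, and the sum rule becomes
\begin{equation}\label{fin}
2\eps p_*\sim\gamma^2\,\E c_B .
\end{equation}

{\em Large $b$.} We claim that $T_b\sim\psi(b\gamma w(1))/b$ whenever $b\to\infty$ along the sequence. We may assume that $b\gamma$ either tends to infinity or is bounded.

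Suppose $b\gamma\to\infty$. The variable $Z(y)/b$ has mean $\mu_1+\mu_2$ and variance at most $4\mu_1/b$. So, given $B=b$, we have $X_2-y_0\to\mu^{-1}(1)$ in probability. The integral in (\ref{sum}) is at most $1/b=o(\gamma)$. Thus $T_b\sim\gamma w(1)$, which is the claim because $\psi(u)\sim u$ at infinity.

Suppose $b\gamma$ is bounded. Then $\sup_y\pi_{2b-2}\to0$. Indeed, where $\mu_2\ge1/2$ every atom of $A$ is $O(b^{-1/2})$, and elsewhere Chebyshev's inequality applies. Hence $J_b=o(b\gamma^2)$. In (\ref{S}), $G_{b-j}/b\to1$ for each fixed $j$, and the terms are dominated by $2j(b\bar g)^{2j}/(2j)!$. So
\[
bS_b=\psi(b\gamma w(1))+o\big((b\gamma)^2\big).
\]
This proves the claim, since $\psi(u)$ is of order $u^2$ on bounded sets.

If $\E B=\infty$, the sizes below any fixed bound contribute $O(\gamma^2)=o(\gamma\varphi(\gamma))$, both to $\E T_B$ and to $\E[\psi(B\gamma w(1))/B]$. Therefore
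\begin{equation}\label{inf}
2\eps p_*\sim\E\big[\psi(B\gamma w(1))/B\big].
\end{equation}
Both (\ref{fin}) and (\ref{inf}) say that $\eps\sim\xi(\gamma p_*)$. The lemma follows from (\ref{hlim}) and (\ref{xireg}).
\end{pf}

\subsection{The results}

\begin{theorem}\label{th2}
Fix the law of $B$, and let $\Xi(\delta)=\int_0^\delta\xi(u)\,du$, with $\xi$ given by (\ref{xi}). For every $\zeta>0$ and every sufficiently small fixed $\delta>0$, w.h.p.
\[
(1-\zeta)\,\Xi(\delta)\le\Delta_N^{(2)}(\delta)\le(1+\zeta)\,\Xi(\delta).
\]
\end{theorem}

\begin{pf}
Here $o(1)$ refers to the limit $N\to\infty$ in probability, followed by $\eps\to0$ or $\delta\to0$. By Lemmas~\ref{l3} and~\ref{l6},
\[
\Omega_N^{(2)}(\eps)=(1+o(1))\,\Xi^*(\eps),\qquad\Xi^*(\eps)=\int_0^\eps\xi^{-1}(\eps')\,d\eps'.
\]
We have $\delta\xi(\delta)=\Xi(\delta)+\Xi^*(\xi(\delta))$, and by (\ref{xireg}) these three terms are comparable. Hence
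\[
\Delta_N^{(2)}(\delta)\ge\delta\xi(\delta)-\Omega_N^{(2)}(\xi(\delta))=(1-o(1))\,\Xi(\delta).
\]

For the upper bound, take a pair attaining $\Omega^{(2)}_N(\eps)$. Its distance $d$ is a subgradient of the convex function $\Omega_N^{(2)}$ at $\eps$. So $d$ lies between the difference quotients on $[(1-r)\eps,\eps]$ and $[\eps,(1+r)\eps]$, for any fixed $r\in(0,1)$. With (\ref{xireg}) this gives $d=(1+o(1))\xi^{-1}(\eps)$. The excess energy density of the pair is then
\[
\eps d-\Omega_N^{(2)}(\eps)=(1+o(1))\,\Xi(\xi^{-1}(\eps)).
\]
Choose $\eps=\xi((1+r)\delta)$. Then $d\ge\delta$, and the excess is at most $(1+o(1))(1+r)^3\Xi(\delta)$. Since $r$ is arbitrary, the proof is complete.
\end{pf}

When $\E B<\infty$ the theorem reads
\[
\Delta_N^{(2)}(\delta)\sim\frac{\E c_B}{6p_*^3}\,\delta^3 .
\]
For simple matching $w(u)=1-\ee^{-u}$, so $w(G_1)$ is uniform on $[0,1]$. Then $p_*=1/2$ and $c_1=1/6$, and the amplitude is $2/9$.

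When $\Pro(B>t)\sim A_0t^{-\theta}$ with $0<\theta<1$, integration by parts and dominated convergence give, as $z\to0$,
\[
\E\,\frac{\psi(Bz)}B\sim A_0\theta z^{1+\theta}\int_0^\infty\psi(u)u^{-2-\theta}du=\frac{A_02^\theta\,\Gamma(1-\theta)}{1+\theta}\,z^{1+\theta}.
\]
Therefore
\[
\Delta_N^{(2)}(\delta)\sim\frac{A_0\,2^{\theta-1}\,\Gamma(1-\theta)\,w(1)^{1+\theta}}{(1+\theta)(2+\theta)\,p_*^{2+\theta}}\ \delta^{2+\theta}.
\]
Since $\Delta_N\ge\Delta_N^{(2)}$, these formulas are also explicit lower bounds on the cost of leaving the ground state.

\section{Conclusions and perspectives}\label{s5}

We have obtained the order of the excess energy of near optimal matchings for every distribution of capacities. The formula has a simple reading. Two configurations at distance $\delta$ differ along alternating trails. A trail crossing a block of size $b$ interferes there with another one with probability of order $\min(1,\delta b)$, and the sum rule balances the mean rate of these encounters against the coupling $\eps$. The exponent is $3$ when the rate is linear in $\delta$. When large blocks dominate the rate, the exponent follows the tail of the capacities. All these problems are solvable in polynomial time and have asymptotic essential uniqueness, so neither property determines $\alpha$.

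Some questions remain open. We have found the amplitude of $\Delta^{(2)}_N$, but we have determined $\Delta_N$ only up to absolute constants. Its amplitude for general capacities would require an analysis of the asymmetric equations of \cite{PPR}. We have treated only the flat distribution of lengths, and the limit $N\to\infty$ is taken at fixed $\delta$. We have not addressed the spin glass part of \cite{PPR}. It would be interesting to know whether a similar sum rule controls the replica symmetric phase of spin glasses on graphs with broad degree distributions.

\end{document}
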